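\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\name}[1]{{\bf #1}}

\begin{document}

\title[The structure of Rota-Baxter operators on VOAs]{On the structure of Rota-Baxter operators on vertex operator algebras}
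\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A decomposition of a vertex operator algebra into two subalgebras gives a Rota-Baxter operator of nonzero weight $\la$. We prove that an indecomposable vertex operator algebra, in particular one that is simple or of CFT-type, has no other Rota-Baxter operators of this weight. No homogeneity or translation invariance is assumed. When there are $r$ blocks, every such operator $P$ satisfies $(P^2+\la P)^r=0$. Operators of weight zero are always nilpotent, with $P^3=0$ in the CFT-type case. Both exponents are optimal. On a simple vertex operator algebra, every homogeneous Rota-Baxter operator commutes with $L(-1)$, and so gives a vertex algebra without vacuum and, in weight zero, a dendriform vertex algebra.
\end{abstract}

\subjclass[2020]{17B69, 17B38}

\keywords{Vertex operator algebra, Rota-Baxter operator, modified Yang-Baxter equation, translation invariance, dendriform vertex algebra}

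\maketitle

\tableofcontents

\section{Introduction}

This paper determines the structure of the Rota-Baxter operators of nonzero weight on an indecomposable vertex operator algebra (VOA). Decomposable VOAs, operators of weight zero, and the compatibility with the translation operator are treated by the same method.

\subsection{Rota-Baxter operators on vertex operator algebras}
Rota-Baxter operators (RBOs) go back to Baxter \cite{Ba} for associative algebras and to Semenov-Tian-Shansky \cite{S} for Lie algebras; see \cite{G} for an account. They entered the theory of VOAs through the $R$-matrices of Xu \cite{X}. Bai, Guo, Liu and Wang \cite{BGLW} defined an RBO of weight $\la\in\C$ on a vertex algebra $V$ as a linear map $P:V\to V$ with
\begin{equation}\label{eq:rb}
Y(Pa,z)Pb=P\big(Y(Pa,z)b+Y(a,z)Pb+\la Y(a,z)b\big),\quad a,b\in V.
\end{equation}
The relation with the Yang-Baxter equation is developed in \cite{BGL}. The basic examples on lattice VOAs are connected with the Borel-type subalgebras of \cite{Liu}.

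Two groups of results in \cite{BGLW} are our starting point. The first concerns classification. The \emph{idempotent} RBOs of weight $-1$ are the projections associated with decompositions of $V$ into two vertex Leibniz subalgebras \cite[Theorem 3.16]{BGLW}. An RBO of nonzero weight is a multiple of such a projection, provided that $V$ is \emph{of CFT-type} and the operator is \emph{homogeneous of nonpositive degree} \cite[Proposition 3.22]{BGLW}.

The second concerns the structures derived from $P$. If $P$ is \emph{translation invariant}, then it induces a vertex algebra without vacuum and, for $\la=0$, a dendriform vertex algebra \cite[Theorems 3.26 and 4.6]{BGLW}. Translation invariance is also required in \cite{X} and in the recent cohomological study \cite{Al}.

\subsection{From unital algebras to vertex operator algebras}
For ordinary unital algebras, the structure of an RBO is governed by the element $P(1)$. If this element is a scalar and $\la\neq0$, then $P$ comes from a decomposition \cite{BGP}. Gubarev \cite{Gu1,Gu2} proved that every RBO on a unital \emph{algebraic} algebra of characteristic zero satisfies an equation $P^k(P+\la)^l=0$. His theorem fails for polynomial rings, and it does not apply to the product $a_{-1}b$ of a VOA, which is in general not algebraic. Its conclusion can even fail for an $\N$-graded vertex algebra with $V_0=\C\vac$ and finite-dimensional homogeneous subspaces (Example~\ref{ex:sum}).

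Our main observation is that the Virasoro element forces $P\vac$ to be algebraic. This leads to the following results, in which $P$ is an arbitrary RBO of weight $\la$ on an arbitrary VOA $V$.
\begin{enumerate}
\item If $\la\neq0$ and $V$ has $r$ blocks, then $(P^2+\la P)^r=0$. If $V$ is indecomposable, for instance simple or of CFT-type, then the RBOs of weight $\la$ correspond bijectively to the decompositions of $V$ into two vertex Leibniz subalgebras (Theorem~\ref{thm:main}).
\item If $\la=0$, then $P^{3\dim V_0}=0$. If moreover $V$ is simple, then $P^2=0$ (Theorem~\ref{thm:zero}).
\item If $V$ is simple and $P$ is homogeneous of any degree, or merely continuous for the filtration by conformal weight, then $P$ is translation invariant (Theorem~\ref{thm:trans}).
\end{enumerate}
Thus (i) removes the hypotheses of idempotency and homogeneity from the classification in \cite{BGLW}, and weakens CFT-type to indecomposability. By (iii), the translation invariance in the second group of results holds automatically for homogeneous operators on simple VOAs.

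\subsection{Layout of the paper}
Section~\ref{sec:ideal} collects the facts on ideals of vertex algebras that we need, including a theorem of D'Andrea \cite{DA}.

In Section~\ref{sec:str}, we show that the ideal generated by $L(-1)P\vac$ has square zero, and deduce (i) and (ii). Examples show that the exponent $r$ in (i), and the exponent $3$ that (ii) gives for CFT-type VOAs, cannot be lowered.

In Section~\ref{sec:trans}, we prove (iii) and show that it fails without simplicity. We then apply the results to the derived and dendriform structures, and record two questions that remain open.

\smallskip
\noindent
{\bf Conventions.} The ground field is $\C$, and $\N=\{0,1,2,\dots\}$. Vertex algebras are assumed to be nonzero. A scalar $c$ also stands for the operator $c\,\Id$.

\section{Ideals and blocks of vertex algebras}\label{sec:ideal}

In this section, we fix the notation and recall the block decomposition of a VOA. We then give two known lemmas on ideals, with their short proofs.

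\subsection{Vertex (operator) algebras}
Our general references are \cite{FLM,LL}. Let $(V,Y,\vac)$ be a vertex algebra, with $Y(a,z)=\sum_{n\in\Z}a_nz^{-n-1}$ and translation operator $Da=a_{-2}\vac$. For $a,b\in V$ and $m,n\in\Z$, we have
\begin{align}
(Da)_n&=[D,a_n]=-na_{n-1},\label{eq:D}\\
a_nb&=\sum_{i\geq0}(-1)^{n+i+1}\frac{D^i}{i!}\,b_{n+i}a,\label{eq:skew}\\
[a_m,b_n]&=\sum_{j\geq0}\binom{m}{j}(a_jb)_{m+n-j}.\label{eq:comm}
\end{align}
A subspace closed under all the products $a_nb$ is a \name{vertex Leibniz subalgebra} \cite{LTW,BGLW}. It need not contain $\vac$ or be stable under $D$. An \name{ideal} is a subspace $I$ with $a_nb,\,b_na\in I$ for all $a\in V$, $b\in I$ and $n\in\Z$. Ideals are $D$-stable. By \eqref{eq:skew}, either one of the two conditions suffices for a $D$-stable subspace. An ideal $I$ has \name{square zero} if $Y(a,z)b=0$ for all $a,b\in I$. We call $V$ \name{simple} if its only ideals are $0$ and $V$.

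A \name{vertex operator algebra} has in addition a Virasoro element $\om$, with $\om_0=L(-1)=D$. The operator $\om_1=L(0)$ gives an eigenspace decomposition $V=\bigoplus_{n\in\Z}V_n$, where $\dim V_n<\infty$, and $V_n=0$ for $n\ll0$. The VOA is of \name{CFT-type} if $V_0=\C\vac$ and $V_n=0$ for $n<0$.

The \name{center} of a VOA is $Z(V)=\ker D$. For $x\in Z(V)$, equations \eqref{eq:D}--\eqref{eq:comm} show that $Y(x,z)=x_{-1}$, that $L(0)x=0$, and that $x_{-1}$ commutes with all vertex operators. With the product $x_{-1}y$, the center is a finite-dimensional commutative associative algebra. Its primitive idempotents $e^1,\dots,e^r$ decompose $V$ into the indecomposable ideals $e^\nu_{-1}V$, called the \name{blocks} of $V$; see \cite[Section 2]{DM}. So $V$ is \name{indecomposable} exactly when $r=1$. This holds if $V$ is simple or if $V_0=\C\vac$.

\subsection{Two lemmas on ideals}
For an element $x$ of a vertex algebra $V$, put
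$$[x,V]:=\spn\{x_nv\mid v\in V,\ n\geq0\}.$$
The first lemma is due to D'Andrea \cite[Theorem 5.1]{DA}.

\begin{lm}\label{lm:DA}
The subspace $[x,V]$ is an ideal of $V$, and it contains $v_nx$ for all $v\in V$ and $n\geq0$.
\end{lm}
\begin{proof}
The subspace is $D$-stable by \eqref{eq:D}, so the second assertion follows from \eqref{eq:skew}. Let $a,b\in V$ and $k\in\Z$. For all large $m$ we have $x_mb=0$, and then \eqref{eq:comm} gives
$$\sum_{j\geq0}\binom{m}{j}(x_ja)_{k-j}b=x_ma_{k-m}b\in[x,V].$$
The sum is finite, and the polynomials $\binom{m}{j}$ in $m$ are linearly independent. Hence $(x_ja)_{k-j}b\in[x,V]$ for every $j\geq0$. Since $k$ is arbitrary, $[x,V]$ is an ideal.
\end{proof}

The second lemma is a standard variant of \cite[Proposition 11.9]{DL}.

\begin{lm}\label{lm:sq}
If $Y(x,z)x=0$, then the ideal generated by $x$ has square zero. In particular, $x=0$ if $V$ is simple.
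\end{lm}
\begin{proof}
For $y\in V$, let $K(y)=\{v\in V\mid Y(y,z)v=0\}$. It is $D$-stable by \eqref{eq:D}. For $v\in K(y)$ and $a\in V$, weak commutativity gives $(z-w)^kY(y,z)Y(a,w)v=0$ for some $k\in\N$. Multiplication by $z-w$ is injective on $V((z))((w))$, so $Y(y,z)Y(a,w)v=0$. Thus $K(y)$ is an ideal.

Let $J$ be the ideal generated by $x$. Then $J\subseteq K(x)$. For $y\in J$, equation \eqref{eq:skew} now gives $x\in K(y)$, and hence $J\subseteq K(y)$. The last assertion follows since $Y(\vac,z)\vac\neq0$.
\end{proof}

\section{The structure of Rota-Baxter operators}\label{sec:str}

In this section, we first study the vector $P\vac$. We then derive the structure theorems for nonzero weight and for weight zero, each followed by examples.

\subsection{The image of the vacuum}
Let $P$ be an RBO of weight $\la$ on a vertex algebra $V$. In terms of modes, \eqref{eq:rb} reads
\begin{equation}\label{eq:modes}
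[(Pa)_n,P]=P\,a_n\,(P+\la),\quad a\in V,\ n\in\Z.
\end{equation}
The following notation is used in the rest of the paper:
$$u:=P\vac,\quad U:=u_{-1},\quad Q:=P^2+\la P,\quad I:=[u,V],\quad E_k:=(\ad D)^k(P),\ \ k\in\N.$$
The operator $P$ is \name{translation invariant} if $E_1=DP-PD$ vanishes. Taking $a=\vac$ in \eqref{eq:modes}, we obtain
\begin{equation}\label{eq:u}
[U,P]=Q,\qquad [u_n,P]=0\quad\text{for }n\neq-1.
\end{equation}
In particular, $u_nu=Pu_n\vac=0$ for $n\geq0$. So by \eqref{eq:comm}, the modes of $u$ commute with each other.

The next lemma restricts the way in which translation invariance can fail.

\begin{lm}\label{lm:E}
For $a\in V$, $k\geq1$ and $l\geq0$, the vertex operator $Y(E_ka,z)$ commutes with $E_l$.
\end{lm}
\begin{proof}
Let $\mathcal C=\{x\in V\mid [x_n,P]=0\text{ for all }n\in\Z\}$. By \eqref{eq:D} and \eqref{eq:modes},
\begin{align*}
[(DPa)_n,P]&=-n[(Pa)_{n-1},P]=-nP\,a_{n-1}(P+\la)\\
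&=P\,(Da)_n(P+\la)=[(PDa)_n,P].
\end{align*}
Hence $E_1V\subseteq\mathcal C$. Since $\mathcal C$ is $D$-stable and $E_{k+1}=DE_k-E_kD$, we get $E_kV\subseteq\mathcal C$ for all $k\geq1$. Next, for $x\in V$ and $T\in\End V$, equation \eqref{eq:D} gives
\begin{equation}\label{eq:adD}
[x_n,[D,T]]=n[x_{n-1},T]+[D,[x_n,T]].
\end{equation}
By induction on $l$, the modes of every $x\in\mathcal C$ commute with $E_l$.
\end{proof}

\begin{prop}\label{prop:I}
The ideal $I$ satisfies $PI\subseteq I$ and $E_1I=0$. If $Du\in I$, then $I$ has square zero. This is always the case when $V$ is a VOA.
\end{prop}
\begin{proof}
By Lemma~\ref{lm:DA}, $I$ is an ideal, and it is $P$-stable by \eqref{eq:u}. Let $v\in V$. For all $n\geq0$, Lemma~\ref{lm:E} gives
$$(E_1v)_nu=(E_1v)_nP\vac=P(E_1v)_n\vac=0.$$
By \eqref{eq:skew}, it follows that $u_nE_1v=0$ for $n\geq0$. Moreover, $[u_n,E_1]=0$ for $n\geq0$, by \eqref{eq:u} and \eqref{eq:adD}. Here the term $[u_{-1},P]$ occurs only for $n=0$, where its coefficient is zero. Therefore $E_1u_nv=0$, which proves $E_1I=0$.

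Suppose that $Du\in I$. Since $Du=E_1\vac$, Lemma~\ref{lm:E} gives
$$Y(Du,z)Du=Y(Du,z)E_1\vac=E_1Y(Du,z)\vac.$$
The coefficients of $Y(Du,z)\vac$ lie in $I$, so the right-hand side vanishes. By Lemma~\ref{lm:sq}, the ideal generated by $Du$ has square zero. This ideal contains $I$, because
\begin{equation}\label{eq:un}
u_n=-\frac{1}{n+1}(Du)_{n+1},\quad n\geq0.
\end{equation}
Finally, in a VOA we have $Du=\om_0u\in I$ by Lemma~\ref{lm:DA}.
\end{proof}

The following consequence needs neither a grading nor a Virasoro element.

\begin{coro}
If $V$ is a simple vertex algebra, then $[P\vac,V]=0$. If in addition $[x,V]=0$ holds only for $x\in\C\vac$, then $P^2+\la P=0$.
\end{coro}
\begin{proof}
If $I\neq0$, then $I=V$ contains $Du$, so $V$ has square zero, which is impossible. Under the additional hypothesis, $U$ is a scalar, and $Q=0$ by \eqref{eq:u}.
\end{proof}

For a general VOA, Proposition~\ref{prop:I} supplies the algebraicity of $U$.

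\begin{prop}\label{prop:alg}
Let $V$ be a VOA. The ideal $\{p\in\C[x]\mid p(U)\vac\in I\}$ has a monic generator $f$ with $1\leq\deg f\leq\dim V_0$. Moreover,
$$f(U)V\subseteq I,\qquad f(U)I=0,\qquad f(U)^2=0.$$
\end{prop}
\begin{proof}
The ideal $I$ is $L(0)$-stable, so $V/I$ is graded. Since $L(0)u=\om_1u\in I$, the image of $u$ lies in $(V/I)_0$. Hence $U$ preserves $(V/I)_0$, a space of dimension at most $\dim V_0$ that contains the image of $\vac$. This image is nonzero because $I$ has square zero. The first assertion follows.

By \eqref{eq:comm}, $U$ commutes on $V/I$ with all modes. So for $a\in V$,
$$f(U)a=f(U)a_{-1}\vac\equiv a_{-1}f(U)\vac\equiv0\pmod I.$$
For $n\geq0$ we have $u_nI=0$ by \eqref{eq:un}, since $Du\in I$ and $I$ has square zero. Therefore $f(U)u_nv=u_nf(U)v=0$ for all $v\in V$. This proves $f(U)I=0$, and so $f(U)^2=0$.
\end{proof}

Once $U$ is known to be algebraic, we can use the argument of Gubarev \cite[Lemmas 7 and 11]{Gu2} for unital algebras. We give it in the form that we need.

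\begin{lm}\label{lm:string}
Let $V$ be a VOA. Then $\C[P]\vac\subseteq\C[U]\vac$, and $s:=\dim\C[P]\vac$ is finite. There are $i,j\in\N$ with $i+j=s$ and
\begin{equation}\label{eq:string}
\prod_{k=-j}^{i-1}(U-k\la)\,\vac=0.
\end{equation}
\end{lm}
\begin{proof}
For $g\in\C[x]$, equation \eqref{eq:u} gives $[U,g(P)]=Qg'(P)$. As $U\vac=P\vac$, we get
\begin{equation}\label{eq:Ug}
Ug(P)\vac=Pg(P)\vac+Qg'(P)\vac.
\end{equation}
For the vectors $v_{i,j}=P^i(P+\la)^j\vac$, this yields
$$(U-i\la)v_{i,j}=(i+j+1)v_{i+1,j},\qquad (U+(j+1)\la)v_{i,j}=(i+j+1)v_{i,j+1}.$$
By induction, the left-hand side of \eqref{eq:string} equals $(i+j)!\,v_{i,j}$ for all $i,j\in\N$. In particular, $\C[P]\vac$ lies in $\C[U]\vac$, which is finite-dimensional by Proposition~\ref{prop:alg}.

Let $g$ be the monic polynomial of least degree with $g(P)\vac=0$, so that $\deg g=s$. By \eqref{eq:Ug}, $g$ divides $x(x+\la)g'$. Comparing multiplicities, we see that $g$ has no roots other than $0$ and $-\la$. Hence $v_{i,j}=0$ for some $i,j$ with $i+j=s$.
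\end{proof}

\subsection{Operators of nonzero weight}
By \cite[Theorem 3.16]{BGLW}, the idempotent RBOs of weight $-1$ on a vertex algebra $V$ are exactly the projections onto $V^1$ along $V^2$, where $V=V^1\oplus V^2$ and both summands are vertex Leibniz subalgebras. We rescale this as follows.

\begin{df}
An RBO $P$ of weight $\la\neq0$ is called \name{splitting} if there is a decomposition $V=V^1\oplus V^2$ into vertex Leibniz subalgebras such that
\begin{equation}\label{eq:split}
P(a^1+a^2)=-\la a^1,\quad a^1\in V^1,\ a^2\in V^2.
\end{equation}
\end{df}

Thus every such decomposition defines an RBO of weight $\la$ by \eqref{eq:split}, and an RBO is splitting if and only if $P^2+\la P=0$. We can now prove our main theorem.

\begin{thm}\label{thm:main}
Let $V$ be a VOA with $r$ blocks and primitive idempotents $e^1,\dots,e^r$. Let $P$ be any RBO on $V$ of weight $\la\neq0$.
\begin{enumerate}
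\item $P\vac=\la(k_1e^1+\dots+k_re^r)$ for some integers $k_1,\dots,k_r$.
\item $(P^2+\la P)^r=0$.
\item If $V$ is indecomposable, then $P\vac\in\{0,-\la\vac\}$ and $P$ is splitting. In this case, $P\mapsto(P(V),\ker P)$ is a bijection from the set of all RBOs of weight $\la$ onto the set of ordered pairs $(V^1,V^2)$ of vertex Leibniz subalgebras with $V=V^1\oplus V^2$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Take $i,j,s$ as in Lemma~\ref{lm:string}, and put $h(x)=\prod_{k=-j}^{i-1}(x-k\la)$. Then $h(U)\vac=0$. Since $[D,U]=u_{-2}$ commutes with $U$, and $u_{-2}\vac=Du$, we have
$$h'(U)Du=Dh(U)\vac=0,\qquad h(U)Du=u_{-2}h(U)\vac=0.$$
The roots of $h$ are distinct, so $h$ and $h'$ are coprime. Hence $Du=0$.

Now $u$ lies in the algebra $Z(V)$, and $h(u)=0$ there. In a finite-dimensional commutative local algebra, an element annihilated by a polynomial with distinct roots is a scalar. So the component of $u$ in the local factor of $Z(V)$ with unit $e^\nu$ is $e^\nu$ times a root of $h$. This proves (i).

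(ii) By (i), $\C[U]\vac\subseteq\spn\{e^1,\dots,e^r\}$. Hence $s\leq r$ by Lemma~\ref{lm:string}. For $a\in V$ we have $h(U)a=a_{-1}h(U)\vac=0$. So $U$ is diagonalizable, with eigenvalues among $s$ consecutive multiples of $\la$. The derivation $\delta=\ad U$ of $\End V$ is then diagonalizable, with eigenvalues among the $k\la$ for $|k|\leq s-1$. That is,
\begin{equation}\label{eq:delta}
\prod_{k=1}^{s-1}(\delta^2-k^2\la^2)\circ\delta=0.
\end{equation}
On the other hand, $\delta(P)=Q$ by \eqref{eq:u}, and so $\delta(Q^k)=k(2P+\la)Q^k$. Using $(2P+\la)^2=4Q+\la^2$, we find
$$(\delta^2-k^2\la^2)(Q^k)=2k(2k+1)\,Q^{k+1}.$$
Applying \eqref{eq:delta} to $P$ therefore gives $(2s-1)!\,Q^s=0$. Hence $Q^r=0$.

(iii) If $r=1$, then $s=1$, so $(i,j)$ is $(1,0)$ or $(0,1)$. By \eqref{eq:string}, $u=0$ or $u=-\la\vac$. By (ii), $P$ is splitting. The inverse of the stated map is given by \eqref{eq:split}.
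\end{proof}

The theorem also solves the modified Yang-Baxter equation of Xu \cite{X}.

\begin{coro}
Let $V$ be an indecomposable VOA. A linear map $R:V\to V$ satisfies
$$Y(Ra,z)Rb-R\big(Y(Ra,z)b+Y(a,z)Rb\big)=-Y(a,z)b,\quad a,b\in V,$$
if and only if $R^2=\Id$ and both eigenspaces of $R$ are vertex Leibniz subalgebras.
\end{coro}
\begin{proof}
Substituting $R=2P+1$ turns the equation into \eqref{eq:rb} with $\la=1$. Now apply Theorem~\ref{thm:main}(iii).
\end{proof}

Our first example shows that non-homogeneous RBOs occur on familiar VOAs.

\begin{example}\label{ex:lattice}
Let $V_{\Z\al}=\bigoplus_{m\in\Z}M(1,m\al)$ be the lattice VOA with $(\al|\al)=2N$, where $N\geq2$. As in \cite[Example 3.17]{BGLW}, it is the direct sum of the vertex Leibniz subalgebras
$$A=\bigoplus_{m<0}M(1,m\al),\qquad B=\bigoplus_{m\geq0}M(1,m\al).$$
The derivation $(e^\al)_0$ raises $m$ by $1$ and the conformal weight by $N-1$. It is locally nilpotent, since the lowest weight of $M(1,m\al)$ is $Nm^2$. So $g=\exp((e^\al)_0)$ is a vertex algebra automorphism, and $gB=B$.

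The projection $P$ onto $gA$ along $B$ is an RBO of weight $-1$. Since $ge^{-\al}-e^{-\al}\in B$, we have
$$P(e^{-\al})=ge^{-\al}=e^{-\al}+(e^\al)_0e^{-\al}+\cdots.$$
This vector has nonzero components of weights $N$ and $2N-1$, so $P$ is not homogeneous.
\end{example}

For the next two examples, note that \eqref{eq:rb} with $\la=1$ can be written as
\begin{equation}\label{eq:one}
Y(Pa,z)Pb=P\big(Y((P+1)a,z)(P+1)b-Y(Pa,z)Pb\big).
\end{equation}

\begin{example}
The polynomial in Theorem~\ref{thm:main}(ii) is optimal for every $r$. Let $X=A\oplus B$ be the lattice VOA of Example~\ref{ex:lattice}, and let $V=X^{\oplus r}$, which has $r$ blocks. Consider the vertex Leibniz subalgebra $\Gamma=A\oplus X^{\oplus(r-1)}\oplus B$ of $X^{\oplus(r+1)}$. Since $X=A\oplus B$, the map
$$\Delta:\Gamma\to V,\qquad (x^0,\dots,x^r)\mapsto(x^1-x^0,\dots,x^r-x^{r-1})$$
is bijective. Define $P(\Delta x)=(x^0,\dots,x^{r-1})$, so that $(P+1)(\Delta x)=(x^1,\dots,x^r)$. For $a=\Delta x$ and $b=\Delta y$, both sides of \eqref{eq:one} equal $P\Delta(Y(x,z)y)$. Hence $P$ is an RBO of weight $1$.

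For $v=(v^1,\dots,v^r)$, we have
$$(Pv)^k=\sum_{l<k}v^l\quad\text{if }v\in B^{\oplus r},\qquad ((P+1)v)^k=-\sum_{l>k}v^l\quad\text{if }v\in A^{\oplus r}.$$
Both of these maps are nilpotent of index exactly $r$. So the minimal polynomial of $P$ is $x^r(x+1)^r$.
\end{example}

\begin{example}\label{ex:sum}
A grading cannot replace the Virasoro element. Let $V=\C[x_1,x_2,\dots]$ be the commutative vertex algebra with $Dx_k=x_{k+1}$ and $Y(a,z)b=(e^{zD}a)b$. Give $x_k$ degree $k$. Then $V_0=\C\vac$, and every $V_n$ is finite-dimensional.

The substitution $\sigma:x_1\mapsto x_1+1$, which fixes the other variables, is a vertex algebra automorphism. The map $\sigma-1:x_1V\to V$ is bijective. Its inverse $P$ satisfies $P+1=\sigma P$. As $x_1V$ is a vertex Leibniz subalgebra, $P$ satisfies \eqref{eq:one}. However, $P$ raises the degree in $x_1$ by one, so no nonzero polynomial annihilates $P$.
\end{example}

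\subsection{Operators of weight zero}
In weight zero, the vector $P\vac$ need not be central. The results of Section~3.1 still give a uniform bound.

\begin{thm}\label{thm:zero}
Let $P$ be any RBO of weight $0$ on a VOA $V$.
\begin{enumerate}
\item $P^{3\dim V_0}=0$. In particular, $P^3=0$ if $V$ is of CFT-type.
\item If $V$ has no nonzero ideal of square zero, for instance if $V$ is simple, then $P\vac=0$ and $P^2=0$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By Lemma~\ref{lm:string}, $U^s\vac=0$. So the polynomial of Proposition~\ref{prop:alg} is $f=x^m$, with $1\leq m\leq\dim V_0$. Together with $PI\subseteq I$, that proposition gives
\begin{equation}\label{eq:Um}
U^{2m}=0,\qquad U^mPU^m=0.
\end{equation}
From $[U,P]=P^2$ we get $(\ad U)^k(P)=k!\,P^{k+1}$ for $k\in\N$. Hence
$$(3m-1)!\,P^{3m}=\sum_{k+l=3m-1}(-1)^l\binom{3m-1}{l}U^kPU^l.$$
In each term, either $k,l\geq m$, or one of $k,l$ is at least $2m$. So every term vanishes by \eqref{eq:Um}.

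(ii) By Proposition~\ref{prop:I}, $I=0$ and $Du=0$. Thus $u\in Z(V)$, and $m$ is the least integer with $U^m\vac=0$. If $m\geq2$, then $x=U^{m-1}\vac$ is a nonzero element of $Z(V)$ with $Y(x,z)x=U^{2m-2}\vac=0$. By Lemma~\ref{lm:sq}, this contradicts the hypothesis. Hence $u=0$, and $P^2=[U,P]=0$.
\end{proof}

\begin{example}\label{ex:three}
We construct an RBO of weight $0$ with $P^2\neq0$ on a CFT-type VOA. Let $H=H^+\oplus H^-$ be the rank one Heisenberg VOA with generator $\al$, where $(\al|\al)=1$, decomposed under $\al\mapsto-\al$. Since $\al(0)=0$ on $H$, the operator $d=\al(1)\otimes\Id$ is a derivation of $H\otimes H$. Put
$$X^+=H^+\otimes H^+,\qquad X^-=H^-\otimes H^+,\qquad M=H\otimes H^-.$$
As $\al(1)=\partial/\partial\al(-1)$, we have $dM\subseteq M$ and $dX^-=X^+$. Choose a linear map $\phi:X^+\to X^-$ with $d\phi=-\Id$.

Let $S=\C[\ep,p,q,t]/\big((\ep^2,\ep t)+(p,q,t)^2\big)$, viewed as a vertex algebra with $D=0$. In $H\otimes H\otimes S$, consider $V=V^{(0)}\oplus V^{(1)}\oplus V^{(2)}$, where
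$$V^{(0)}=X^+\oplus Mp,\qquad V^{(1)}=X^-\ep\oplus M\ep p\oplus Mq\oplus Mt,\qquad V^{(2)}=M\ep q.$$
Then $V$ is a sub-VOA, and its products respect the grading by the upper index. It is of CFT-type, because $X^-$ and $M$ have positive conformal weights. For $a\in X^+$ and $v\in M$, set
$$P(a)=\phi(a)\ep,\quad P(vp)=(dv)q+vt,\quad P(v\ep p)=(dv)\ep q,\quad P(vt)=v\ep q,$$
and let $P$ vanish on $X^-\ep$, $Mq$ and $M\ep q$.

Since $P$ raises the upper index by one, it suffices to check \eqref{eq:rb} for arguments in $V^{(0)}$. Both sides vanish when the two arguments lie in $X^+$, and when they lie in $Mp$. For the pair $(a,vp)$, the left-hand side is $(Y(\phi a,z)dv)\,\ep q$, and the right-hand side is
$$\big(dY(\phi a,z)v+Y(a,z)v\big)\,\ep q.$$
These agree because $d$ is a derivation and $d\phi a=-a$. For the pair $(vp,a)$, the two sides are $(Y(dv,z)\phi a)\,\ep q$ and $(dY(v,z)\phi a+Y(v,z)a)\,\ep q$, which agree for the same reason. So $P$ is an RBO of weight $0$, and $P^2(vp)=v\ep q$.
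\end{example}

\section{Translation invariance and the derived structures}\label{sec:trans}

In this section, we show that translation invariance is automatic for a large class of RBOs on simple VOAs. We then describe the algebras derived from an RBO.

\subsection{Automatic translation invariance}
For a VOA $V$, write $V_{\geq n}=\bigoplus_{k\geq n}V_k$.

\begin{df}
A linear map $P:V\to V$ is called \name{continuous} if for every $n\in\Z$ there is an $m\in\Z$ with $P(V_{\geq m})\subseteq V_{\geq n}$.
\end{df}

Homogeneous maps of any degree are continuous. So is every map that lowers conformal weights by at most a fixed amount, such as the RBO of Example~\ref{ex:lattice}.

\begin{thm}\label{thm:trans}
Let $V$ be a simple VOA, and let $P$ be a continuous RBO on $V$ of any weight $\la$. Then $PL(-1)=L(-1)P$.
\end{thm}
\begin{proof}
\emph{Step 1. For every $n$, we have $E_kV\subseteq V_{\geq n}$ when $k$ is large.}

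Choose $n_0$ with $V=V_{\geq n_0}$, and $m$ with $P(V_{\geq m})\subseteq V_{\geq n}$. We have
$$E_k=\sum_{i+j=k}(-1)^j\binom{k}{j}D^iPD^j.$$
If $k\geq(n-n_0)+(m-n_0)$, then each term has $i\geq n-n_0$ or $j\geq m-n_0$. In both cases its image lies in $V_{\geq n}$.

\smallskip
\emph{Step 2. We have $E_k=0$ for some $k\geq1$.}

Suppose not, and let $n\geq1$. By Step 1, there are $k\geq1$ and $a\in V$ with $E_kV\subseteq V_{\geq n}$ and $x:=E_ka\neq0$. The ideal $[x,V]$ contains $\om_1x=L(0)x\neq0$, so it equals $V$. For $j\geq0$ and $v\in V$, Lemma~\ref{lm:E} and \eqref{eq:skew} give
\begin{align*}
E_1(x_jv)=x_jE_1v&=\sum_{i\geq0}(-1)^{j+i+1}\frac{D^i}{i!}(E_1v)_{j+i}E_ka\\
&=\sum_{i\geq0}(-1)^{j+i+1}\frac{D^i}{i!}E_k\big((E_1v)_{j+i}a\big)\ \in V_{\geq n}.
\end{align*}
The vectors $x_jv$ span $V$, so $E_1V\subseteq V_{\geq n}$. Since $n$ is arbitrary, $E_1=0$, a contradiction.

\smallskip
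\emph{Step 3. We have $E_1=0$.}

Suppose not. By Step 2, there is a largest $k\geq1$ with $E_k\neq0$. Put $E=E_k/k!$, and note that $[D,E]=0$. Since $D$ is a derivation of each product $a_nb$, the operator $e^{tD}$ is an automorphism of $V[[t]]$ for each of these products. Hence
$$P(t)=e^{tD}Pe^{-tD}=\sum_{l=0}^{k}\frac{t^l}{l!}E_l$$
satisfies the Rota-Baxter identity of weight $\la$ for each of them. We compare the coefficients of $t^{2k}$. The term containing $\la$ has degree at most $k$ in $t$, so
\begin{equation}\label{eq:top}
Y(Ea,z)Ea=EY(Ea,z)a+EY(a,z)Ea,\quad a\in V.
\end{equation}
By Lemma~\ref{lm:E}, the first term on the right is $Y(Ea,z)Ea$. By skew-symmetry and the same lemma, so is the second:
$$EY(a,z)Ea=e^{zD}EY(Ea,-z)a=e^{zD}Y(Ea,-z)Ea=Y(Ea,z)Ea.$$
Thus \eqref{eq:top} gives $Y(Ea,z)Ea=0$. By Lemma~\ref{lm:sq}, $Ea=0$ for all $a\in V$, a contradiction.
\end{proof}

\begin{coro}
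Let $V$ be a simple VOA and $\la\neq0$. The homogeneous RBOs of weight $\la$, of all degrees, are exactly the operators \eqref{eq:split} for which $V^1$ and $V^2$ are graded vertex Leibniz subalgebras. For every such operator, both summands are $L(-1)$-stable, and one of them contains $\vac$.
\end{coro}
\begin{proof}
By Theorem~\ref{thm:main}, $P^2=-\la P$. So a nonzero homogeneous RBO has degree $0$, and its image and kernel are graded. Conversely, a graded decomposition gives an operator of degree $0$. The last assertion follows from Theorems~\ref{thm:trans} and \ref{thm:main}(iii).
\end{proof}

\begin{example}
Theorem~\ref{thm:trans} fails for general CFT-type VOAs, even in degree $0$. With $H^\pm$ as in Example~\ref{ex:three}, let
$$V=H^+\oplus H^-p\oplus H^-q\subseteq H\otimes\C[p,q]/(p,q)^2.$$
For $a\in H^+$ and $v,w\in H^-$, put $P(a+vp+wq)=vp+(L(0)v)q$. This is a projection. Its kernel is a vertex subalgebra, and all products of elements of its image vanish. So $P$ is an RBO of weight $-1$ and degree $0$. However, $E_1(vp)=-(L(-1)v)q$, which is nonzero for $v\neq0$.
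\end{example}

\subsection{The derived and dendriform structures}
For an RBO $P$ of weight $\la$ on a vertex algebra $V$, put
$$a\prec_zb=Y(a,z)Pb,\qquad a\succ_zb=Y(Pa,z)b,$$
$$Y^{\star_P}(a,z)b=a\prec_zb+a\succ_zb+\la Y(a,z)b.$$
By \cite[Theorem 3.26]{BGLW}, $(V,Y^{\star_P})$ is a vertex Leibniz algebra, that is, it satisfies the truncation property and the Jacobi identity. If $P$ is translation invariant, then $(V,Y^{\star_P},D)$ is a vertex algebra without vacuum, that is, the $D$-derivative property and skew-symmetry hold as well. If moreover $\la=0$, then $(V,\prec_z,\succ_z,D)$ is a dendriform vertex algebra \cite[Definition 4.3 and Theorem 4.6]{BGLW}. Our theorems sharpen these statements as follows.

\begin{coro}
Let $P$ be an RBO of weight $\la$ on a VOA $V$.
\begin{enumerate}
\item If $V$ is indecomposable and $\la\neq0$, then $a\mapsto(Pa,(P+\la)a)$ is an isomorphism from $(V,Y^{\star_P})$ onto the direct product of the vertex Leibniz subalgebras $P(V)$ and $\ker P$.
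\item If $V$ is simple and $P$ is continuous, then $(V,Y^{\star_P},L(-1))$ is a vertex algebra without vacuum. If also $\la=0$, then $(V,\prec_z,\succ_z,L(-1))$ is a dendriform vertex algebra.
\end{enumerate}
\end{coro}
\begin{proof}
(i) By Theorem~\ref{thm:main}, $P$ is given by \eqref{eq:split}. So the map is the linear bijection $a^1+a^2\mapsto(-\la a^1,\la a^2)$. It preserves products, since expanding the definition gives
$$Y^{\star_P}(a^1+a^2,z)(b^1+b^2)=-\la Y(a^1,z)b^1+\la Y(a^2,z)b^2.$$

(ii) By Theorem~\ref{thm:trans}, $P$ is translation invariant, so the results quoted above apply.
\end{proof}

\begin{remark}
We do not know whether continuity can be omitted from Theorem~\ref{thm:trans}; the proof uses it only in Step 1. Nor do we know whether a simple VOA can carry a nonzero RBO of weight $0$. By Theorem~\ref{thm:zero}, such an operator would annihilate $\vac$ and have square zero.
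\end{remark}

\end{document}
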